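\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Logarithmic equilibrium and circles]{A short proof of the support
theorem for the logarithmic equilibrium measure on sets of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Logarithmic potential, Equilibrium measure, Sets of revolution,
Poisson kernel, Fekete points}
\subjclass[2020]{Primary 31B15; Secondary 31A05, 31C20}

\begin{document}

\begin{abstract}
For a compact set of revolution in $\R^3$, a theorem of Hardin, Saff, and
Stahl confines the logarithmic equilibrium measure to the outermost part of
the set. We give a short proof of a more general fact: if a compact set
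contains a circle, then the support of its equilibrium measure misses the open
disk spanned by that circle. The proof consists of Poisson's inequality in the
plane of the circle and one variation of the energy. It needs neither the
symmetry of the measure nor a reduced kernel.
\end{abstract}

\maketitle

\section{Introduction}

Let $B\subset\R^3$ be an infinite compact set and let $N\ge2$. A configuration
$\omega_N=\{x_1,\ldots,x_N\}$ of distinct points of $B$ is called
{\em optimal} if its {\em logarithmic energy}
$$
E_0(\omega_N):=\sum_{i\neq j}\log\frac1{|x_i-x_j|}
$$
is as small as possible. When $B$ has positive logarithmic capacity, the
normalized counting measures of optimal configurations converge weak-star, as
$N\to\infty$, to the {\em equilibrium measure} $\mu_B$ (see
\cite[Theorem~4.2.2]{BoHS}). The support of $\mu_B$ thus tells us which part
of $B$ the points occupy in the limit.

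For planar sets it is classical that this support lies on the outer boundary
\cite[Section~3.7]{R}. The same is true in $\R^3$, but for a torus the outer
boundary is the whole surface. Hardin, Saff, and Stahl
\cite[Theorem~5]{HSS} proved much more: on a set of revolution, only the
outermost circle at each height can meet the support. In particular, the inner
half of a torus is empty. The Riesz kernels $|p-q|^{-s}$, $0<s<1$, were
subsequently treated by Brauchart, Hardin, and Saff \cite{BrHS}. (For a recent
survey of what is known about logarithmic equilibrium measures in space, see
the introduction of \cite{DO}.)

The proof in \cite{HSS}, the only earlier one known to us, runs as follows.
Uniqueness shows that $\mu_B$ is rotationally symmetric, which reduces the
problem to a half-plane. The reduced kernel is evaluated in closed form, and
its level curves, which are ellipses, show that it decreases along horizontal
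rays. Finally, Frostman's conditions are carried over to the half-plane, freed
of their exceptional set, and combined with a strict form of this
monotonicity.

In this paper we show that these steps can be bypassed. Suppose a point $p$ of
the support lies inside a circle contained in $B$. If a unit charge at $p$ is
spread over the circle according to the Poisson kernel, its potential
increases nowhere in $\R^3$. Near $p$ the potential decreases strictly, simply
because the charge has moved away. Transferring a little mass from near $p$ to
the circle therefore lowers the energy, which is impossible. This argument
gives Theorem~\ref{disk}, and the result of \cite{HSS} is the special case of
horizontal circles (Theorem~\ref{outer}). In Section~\ref{discrete} we show
that the same conclusion holds for optimal configurations, for every $N$.

The ingredients are classical. Lemma~\ref{variation} is Frostman's variational
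argument \cite{F}, and spreading a charge by the Poisson kernel is
Poincar\'e's balayage for a disk. The subharmonicity of $\log|x|$ on every
plane is also well known (see, e.g., Harvey and Lawson
\cite[Proposition~10.2]{HL}); the monotonicity found in \cite{HSS} can be read
as the growth of the circular means of this function. Our contribution is to
sweep within a single plane section of $B$ while comparing potentials in all
of space.

\section{Preliminaries}

For a compact set $B\subset\R^3$, let $\M(B)$ denote the Borel probability
measures on $B$. The {\em potential} and the {\em energy} of $\mu\in\M(B)$ are
$$
U^\mu(p):=\int\log\frac1{|p-q|}\,d\mu(q)\quad(p\in\R^3),
\qquad I_0(\mu):=\int U^\mu\,d\mu .
$$
The kernel is bounded below on bounded sets. Hence $U^\mu$ is lower
semicontinuous, by Fatou's lemma, and $\int U^\mu\,d\nu=\int U^\nu\,d\mu$ for
$\mu,\nu\in\M(B)$, by Tonelli's theorem. The set $B$ has {\em positive
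capacity} if some measure in $\M(B)$ has finite energy, and $\mu_B$ then
denotes the minimizer of $I_0$ over $\M(B)$. It is unique
\cite[Theorem~4.4.8]{BoHS}, although our proofs apply to any minimizer. We use
minimality only through the following lemma.

\begin{lemma}\label{variation}
Let $\mu=\mu_B$, and suppose $\nu\in\M(B)$ has a potential that is bounded
above. Then
$$
U^\mu(p)\le\int U^\nu\,d\mu\qquad(p\in\supp\mu).
$$
\end{lemma}

\begin{proof}
Put $c:=\int U^\nu\,d\mu=\int U^\mu\,d\nu$, and suppose $U^\mu(p)>c$ for some
$p\in\supp\mu$. Then $U^\mu>c$ on an open ball $G$ about $p$, and $\mu(G)>0$.
With $\tau:=\mu(G)\,\nu-\mu|_G$ we have $\mu+t\tau\in\M(B)$ for $0\le t\le1$.
Since $|\tau|\le\mu+\nu$ and $\mu+\nu$ has finite energy, we may expand:
$$
I_0(\mu+t\tau)=I_0(\mu)-2t\int_G(U^\mu-c)\,d\mu+O(t^2).
$$
For small $t>0$ this is less than $I_0(\mu)$, a contradiction.
\end{proof}

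Next we fix the notation for sets of revolution, following \cite{HSS}. Let
$H^+:=[0,\infty)\times\R$, and define $\Pi:\R^3\to H^+$ by
$\Pi(x,y,\zeta):=(\sqrt{x^2+\zeta^2},\,y)$. Revolving $E\subset H^+$ about the
$y$-axis produces the set $\Gamma(E):=\Pi^{-1}(E)$. For a compact set
$A\subset H^+$, its {\em right-most part} is
$$
A_+:=\{(x,y)\in A\mid \text{no point $(r,y)$ with $r>x$ belongs to $A$}\}.
$$
We call $A$ {\em non-degenerate} if $\Gamma(A)$ has positive capacity. In that
case the equilibrium measure $\lambda_A$ of $A$ is defined, as in \cite{HSS},
to be the image of $\mu_{\Gamma(A)}$ under $\Pi$:
$$
\lambda_A(E):=\mu_{\Gamma(A)}(\Gamma(E))\qquad(E\subset H^+\text{ Borel}).
$$

\section{Sweeping onto a circle}\label{main}

Throughout, a circle $C\subset\R^3$ has positive radius, and the {\em disk
spanned by $C$} is the open disk that $C$ bounds in its own plane.

\subsection{The potential of the Poisson measure}
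For $a\in\C$ with $|a|<r$, the {\em Poisson measure} of $a$ is the probability
measure on the circle $|z|=r$ given by
$$
d\nu(re^{it}):=\frac{r^2-|a|^2}{|re^{it}-a|^2}\,\frac{dt}{2\pi}.
$$
Poisson's inequality \cite[Theorem~2.4.1]{R} states that
$v(a)\le\int v\,d\nu$ for every function $v$ that is subharmonic on $\C$.

\begin{lemma}\label{sweep}
Suppose $p$ lies in the disk spanned by a circle $C\subset\R^3$, and let
$\delta:=\frac12\dist(p,C)$. Then there is a measure $\nu\in\M(C)$ such that
\begin{equation}\label{key}
U^\nu(q)\le\log\frac1{\max\{|p-q|,\delta\}}\qquad(q\in\R^3).
\end{equation}
\end{lemma}

\begin{proof}
Identify the plane of $C$ with $\C$, with the origin at the center of $C$, and
let $\nu$ be the Poisson measure of $p$. Fix $q\in\R^3$. If $q$ is at distance
$h$ from the plane and projects onto $w\in\C$, then
\begin{equation}\label{sub}
v(z):=\log|z-q|=\tfrac12\log\left(|z-w|^2+h^2\right)\qquad(z\in\C).
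\end{equation}
This function is subharmonic: for $h=0$ it is $\log|z-w|$, and for $h>0$ its
Laplacian is $2h^2/(|z-w|^2+h^2)^2>0$. Poisson's inequality gives
$\log|p-q|\le-U^\nu(q)$, which is (\ref{key}) when $|p-q|\ge\delta$. When
$|p-q|<\delta$, every point of $C$ is farther than $\delta$ from $q$, and
(\ref{key}) is immediate.
\end{proof}

In particular, a compact set containing a circle has positive capacity.

\subsection{The support of the equilibrium measure}
The two lemmas combine as follows.

\begin{theorem}\label{disk}
Suppose the compact set $B\subset\R^3$ contains a circle $C$. Then
$\supp\mu_B$ does not meet the disk spanned by $C$.
\end{theorem}

\begin{proof}
Write $\mu=\mu_B$ and suppose $p\in\supp\mu$ lies in the disk. Take $\nu$ and
$\delta$ from Lemma~\ref{sweep}. Then $\nu\in\M(B)$ and
$U^\nu\le\log(1/\delta)$, so Lemma~\ref{variation} yields
$$
U^\mu(p)\le\int U^\nu\,d\mu
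\le\int\log\frac1{\max\{|p-q|,\delta\}}\,d\mu(q)<U^\mu(p).
$$
The last inequality is strict because the integral on its left is finite and
the ball $|q-p|<\delta$ has positive $\mu$-measure. This is a contradiction.
\end{proof}

Taking $C$ horizontal, we obtain the theorem of Hardin, Saff, and Stahl.

\begin{theorem}\label{outer}
Suppose $A\subset H^+$ is compact and non-degenerate. Then
$$
\supp\mu_{\Gamma(A)}\subset\Gamma(A_+)\qquad\text{and}\qquad
\supp\lambda_A\subset A_+ .
$$
\end{theorem}

\begin{proof}
Let $p\in\Gamma(A)\setminus\Gamma(A_+)$ and $\Pi(p)=(x,y)$. Then $(r,y)\in A$
for some $r>x$, so $p$ lies in the disk spanned by the circle
$\Gamma(\{(r,y)\})\subset\Gamma(A)$. Theorem~\ref{disk} now gives the first
inclusion. The second follows because $\lambda_A$ is carried by the compact
set $\Pi(\supp\mu_{\Gamma(A)})\subset A_+$.
\end{proof}

\noindent
{\bf Remarks:}
\begin{enumerate}
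\item In \cite[Theorem~5]{HSS} the (non-empty) set $A_+$ is assumed to lie in
the interior of $H^+$. Then $\Gamma(A)$ contains a circle, so $A$ is
non-degenerate and Theorem~\ref{outer} applies. Here $A_+$ is also allowed to
meet the axis. It need not be closed.

\item The proof of Theorem~\ref{disk} works verbatim in $\R^n$, $n\ge2$. The
disk may also be replaced by any bounded domain in a two-dimensional plane
whose boundary lies in $B$. One takes for $\nu$ the harmonic measure of that
domain at $p$, which again satisfies $v(p)\le\int v\,d\nu$ (cf.\
\cite[Section~4.3]{R}).

\item Theorem~\ref{outer} fails for the Riesz kernels with $0<s<1$. If $A$ is
a horizontal segment off the axis, their equilibrium measures are supported on
all of $\Gamma(A)$ \cite[Section~3]{BrHS}.

\item The explicit kernel of \cite{HSS} is also used there for finer
questions, such as the connectedness of the support on a torus and the limit
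of large radius. We do not reprove those results.
\end{enumerate}

\section{Discrete minimum energy problems on $\Gamma(A)$}\label{discrete}

Theorem~\ref{outer} concerns the limit distribution, so it leaves open whether
a vanishing proportion of optimal points can stay on the inner half of a
torus. The computations in \cite[Figure~1]{HSS} show no such points. We
explain this by applying, in a plane section, the familiar maximum principle
argument for Fekete points.

Let $\{x_1,\ldots,x_N\}$ be optimal on a compact set $B$, and suppose that
$x_1$ lies in the disk $D$ spanned by a circle $C\subset B$. On the plane of
$C$ consider
$$
v(z):=\sum_{j=2}^N\log|z-x_j| ,
$$
which is subharmonic, being a sum of functions of the form (\ref{sub}). Moving
$x_1$ to a point of $C$ cannot lower the energy, so $v\le v(x_1)$ on $C$. By
the maximum principle, $v$ is constant on $D$. Hence
$e^{2v(z)}=\prod_{j\ge2}|z-x_j|^2$, a polynomial in the two real coordinates
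of $z$, is constant on the whole plane. This is impossible, since it tends to
infinity with $|z|$. Choosing horizontal circles as in the proof of
Theorem~\ref{outer}, we arrive at the following result.

\begin{proposition}
Let $N\ge2$. An optimal $N$-point configuration on a compact set
$B\subset\R^3$ has no point in a disk spanned by a circle contained in $B$. In
particular, for compact $A\subset H^+$, every optimal configuration on
$\Gamma(A)$ lies in $\Gamma(A_+)$.
\end{proposition}

\end{document}
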